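\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bo}{\bar\omega}
\newcommand{\D}{\mathcal D}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Quasi-periodic solutions of forced NLS: the arithmetic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We construct smooth quasi-periodic solutions of the forced nonlinear Schr\"odinger equation on a segment, with any number of frequencies. The frequency only has to satisfy a condition weaker than $|\la k,\bo\ra|\ge\gamma\exp(-|k|^U)$, with $U$ arbitrary, and no part of it needs to be Diophantine. We also show that existence fails for a residual set of frequencies. Among all logarithmico-exponential lower bounds on the small divisors, we determine exactly which ones give analytic solutions and, for three or more frequencies, which ones give smooth solutions.

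\section{Introduction}

KAM theory for Hamiltonian PDEs goes back to Kuksin \cite{Ku} and Wayne \cite{Way}. For NLS it reached higher space dimension through the work of Bourgain \cite{Bo}, Eliasson--Kuksin \cite{EK} and Berti--Bolle \cite{BB}. These results use Diophantine frequencies. We study how far that assumption can be weakened for the forced equation
\begin{equation}\label{equ}
iu_t-u_{xx}+v(x)u+\epsilon f(\xi\bo t,x,u,\bar u;\xi)=0,\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
Here $\bo\in\R^d$, $d\ge2$, is a fixed vector with rationally independent components, and $\xi\in\mathcal O=(\frac12,\frac32)$ is the only parameter. A \emph{response solution} is a solution $u=U(\xi\bo t,x)$ with $U$ defined on $\T^d\times[0,\pi]$, where $\T=\R/2\pi\Z$.

Put $|k|=\sum|k_i|$ and
$$\Psi(K)=\max\Big\{K,\ \max_{k\in\Z^d,\ 0<|k|\le K}|\la k,\bo\ra|^{-1}\Big\},\qquad K\ge1 .$$
The vector $\bo$ is Diophantine if $\Psi$ grows polynomially, Brjuno if $\sum2^{-n}\ln\Psi(2^n)<\infty$, and Liouvillean if it is not Brjuno. Xu, You and Zhou \cite{XYZ} obtained $C^\infty$ response solutions of \eqref{equ}, for most $\xi$, when $\bo$ is \emph{weak Liouvillean}. This means that $\bo=(\alpha,1,\bo')$, that the continued fraction denominators of $\alpha$ satisfy $\ln\ln q_{n+1}=O(\ln q_n)$, and that a Diophantine bound holds for every $k$ with a nonzero component along $\bo'$. So all the Liouvillean resonances lie in one plane.

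To state our conditions, let $g_0(x)=2x$ and $g_{m+1}(x)=\exp g_m(\ln x)$ for large $x$. Thus
$$g_1(x)=x^2,\qquad g_2(x)=\exp\big((\ln x)^2\big),\qquad g_3(x)=\exp\exp\big((\ln\ln x)^2\big),\ \dots$$
We say that $\bo$ is \emph{of level one} if
\begin{equation}\label{level}
\Psi(K)\le\exp g_m(K)\quad\text{for some $m$ and all large $K$.}
\end{equation}
With $T_0=1$ and $T_{i+1}=e^{T_i}$, we also set
$$\mathcal S(\bo)=\sum_{i\ge0}\ \sup_{T_i\le K\le T_{i+1}}\frac{\ln\Psi(K)}{K}.$$
This sum is finite for every Brjuno vector. It is also finite if, for instance, $\Psi(K)\le\exp(K/\ln\ln K)$ for large $K$. Its finiteness implies \eqref{level}.

We make two assumptions on the equation.
\begin{itemize}
\item[(H1)] $v$ is real analytic on $[0,\pi]$, and the Dirichlet eigenvalues of $A=-\partial_{xx}+v$ satisfy $\mu_p+\mu_q\ne0$ for all $p,q\ge1$.
\item[(H2)] $f=\partial_{\bar u}F$. The function $F(\theta,x,u,\bar u;\xi)$ is holomorphic on a complex neighborhood of $\T^d\times[0,\pi]\times\{(0,0)\}$, and is bounded and Lipschitz in $\xi$ uniformly there. It is real when $\theta,x$ are real and $u,\bar u$ are conjugate.
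\end{itemize}

\begin{Theorem}\label{main}
Assume (H1), (H2), let $\bo$ be of level one, and put $\tau=18d+42$. For all small $|\epsilon|$ there is $\mathcal O_\epsilon\subset\mathcal O$ with $\meas(\mathcal O\setminus\mathcal O_\epsilon)\le C|\epsilon|^{1/\tau}$ such that, for $\xi\in\mathcal O_\epsilon$, equation \eqref{equ} has a response solution $U\in C^\infty(\T^d\times[0,\pi])$. It satisfies $\|U\|_{C^l(\T^d,H^1_0)}\le C_l|\epsilon|^{1/2}$ for all $l$, and the flow linearized along it is bounded on $H_0^1$ uniformly in time. If $\mathcal S(\bo)<\infty$, then $U$ can be taken real analytic as a map $\T^d\to H^1_0$.
\end{Theorem}

One would like to remove the arithmetic condition altogether. This is impossible, even for linear equations.

\begin{Theorem}\label{counter}
Let $v=0$. In each case below there are real-valued analytic functions $b,g$ such that, for $f=b(\theta)u+g(\theta,x)$, the stated conclusion holds for every $\epsilon\ne0$ and almost every $\xi$.
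\begin{itemize}
\item[(a)] If $\limsup K^{-1}\ln\Psi(K)>0$, there is no response solution that is analytic as a map $\T^d\to L^2(0,\pi)$.
\item[(b)] If $\limsup K^{-1}\ln\ln\Psi(K)>0$, there is no response solution at all, not even a weak one in $L^2(\T^d\times(0,\pi))$.
\item[(c)] If $d\ge3$ and $m\ge1$, the conclusion of (b) holds for some $\bo$ with $\Psi(K)\le\exp\exp g_m^{-1}(K)$ for all large $K$.
\end{itemize}
\end{Theorem}

The two theorems meet. A function $\Phi$ is \emph{logarithmico-exponential} if it is built from real constants and the variable by finitely many algebraic operations, exponentials and logarithms. Let $\mathcal W(\Phi)$ be the set of $\bo\in\R^d$ with $\Psi(K)\le\Phi(K)$ for large $K$. Call $\Phi$ \emph{$C^\infty$-admissible} if, for all $\bo\in\mathcal W(\Phi)$ and all $v,f$ satisfying (H1), (H2), a smooth response solution exists for all $\xi$ outside a set whose measure tends to $0$ with $\epsilon$. Define \emph{$C^\omega$-admissible} in the same way, with solutions analytic in $\theta$.

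\begin{Theorem}\label{sharp}
Let $\Phi$ be logarithmico-exponential, with $\Phi(K)\ge K^{d+1}$ for large $K$.
\begin{itemize}
\item[(1)] For $d\ge2$, $\Phi$ is $C^\omega$-admissible if and only if $\ln\Phi(K)=o(K)$.
\item[(2)] For $d\ge3$, $\Phi$ is $C^\infty$-admissible if and only if $\Phi(K)\le\exp g_m(K)$ for some $m$ and all large $K$.
\end{itemize}
\end{Theorem}

We now compare these results with earlier work.

A weak Liouvillean vector has $\Psi(K)\le\exp(K^U)$ for some $U$ and large $K$, so it satisfies \eqref{level} with $m=2$. The assumption $\int_0^\pi|v|<1$ of \cite{XYZ} gives $A>0$, because $\sup|u|^2\le\frac\pi4\int|u'|^2$ on $H^1_0$, and hence it gives (H1). The Hamiltonian form (H2) is the one used in their proof. Thus Theorem \ref{main} contains Theorem 1 of \cite{XYZ}. It removes the Diophantine block, allows smaller divisors and large potentials, and gives analytic solutions beyond the Brjuno condition.

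The KAM schemes that go beyond Brjuno's condition originate with Avila--Fayad--Krikorian \cite{AFK} and Hou--You \cite{HY}, for linear systems. They were extended to nonlinear systems in \cite{WYZ,KWYZ}, and to other forced PDEs in \cite{CSS,CGL}. To our knowledge, the results of this kind for elliptic equilibria all use the continued fraction of a single number. Arbitrary frequency vectors can be treated under strong dissipation \cite{GV,WL}, where the small divisors are absent. We replace continued fractions by Lemma \ref{good}, which holds in every dimension.

In \cite{XYZ}, an example of Avila and Jitomirskaya on Lyapunov exponents is cited as evidence that some frequencies must be excluded. Theorem \ref{counter} proves this for equation \eqref{equ} itself. The vectors in (b) form a residual set.

Two questions are not settled here. Theorem \ref{sharp} concerns classes defined by a majorant, and does not characterize individual vectors. For $d=2$, we do not locate the smooth threshold between \eqref{level} and the obstruction in Theorem \ref{counter}(b).

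\section{Preliminaries}

\subsection{Good scales}
Write $\exp_m$ and $\ln_m$ for $m$-fold iterates. Then $g_m(x)=\exp_m(2\ln_mx)$ and $g_{m+1}(x)=\exp_m((\ln_mx)^2)$. Hence, for fixed $m,l$ and large $x$,
\begin{equation}\label{gm}
g_m^{\circ l}(x)\le g_{m+1}(x)\le e^x ,
\end{equation}
where the second inequality follows by induction on $m$. In particular $g_m(x)\ge x^2$ for $m\ge1$ and large $x$.

The next lemma says that the divisors cannot be very small at all scales of a long range. Its proof is of the type used to compare ordinary and uniform Diophantine exponents; see \cite{MaMo}.

\begin{Lemma}\label{good}
Let $G=g_m$, $m\ge2$, and suppose $\Psi(K)\le\exp G(K)$ for large $K$. For every large $X$ there is $N\in[X,G^{\circ3d}(X)]$ with $\Psi(N)\le\exp G^{-1}(N)$.
\end{Lemma}
\begin{proof}
Suppose not, and put $X_i=G^{\circ3i}(X)$ for $0\le i\le d$. Since $\exp G^{-1}(K)\ge K$, there are $k^i\in\Z^d$ with
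$$0<|k^i|\le X_i,\qquad e^{-G(X_i)}\le|\la k^i,\bo\ra|\le e^{-G^{-1}(X_i)}.$$
These $d+1$ vectors are linearly dependent. By Cramer's rule and Hadamard's inequality, they satisfy a nontrivial integer relation $\sum c_ik^i=0$ with $|c_i|\le X_d^d$. By \eqref{gm}, $X_d\le e^X$. Let $i$ be the least index with $c_i\ne0$. Then $i<d$, and
$$e^{-G(X_i)}\le|c_i\la k^i,\bo\ra|\le d\,e^{dX}e^{-G^{-1}(X_{i+1})}=d\,e^{dX}e^{-G(G(X_i))}.$$
This is false for large $X$, because $G(G(X_i))\ge G(X_i)^2$ and $G(X_i)\ge X^2$.
\end{proof}

\begin{Lemma}\label{scales}
If $\bo$ is of level one, there is a sequence $N_n\to\infty$ with
\begin{equation}\label{chain}
\Psi(N_n)^2\le N_{n+1}\le\exp(N_n^{1/4}).
\end{equation}
\end{Lemma}
\begin{proof}
Take $m\ge2$ in \eqref{level}, and call $N$ good if $\Psi(N)\le\exp G^{-1}(N)$. Start from a large good $N_0$. Given a good $N_n$, Lemma \ref{good} with $X=\Psi(N_n)^2\ge N_n^2$ gives a good $N_{n+1}\ge X$. Put $y=G^{-1}(N_n)$. Then $X\le e^{2y}$, so $\ln N_{n+1}\le g_{m-1}^{\circ3d}(2y)$. By \eqref{gm},
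$$(\ln N_{n+1})^4\le g_{m-1}^{\circ(3d+3)}(y)\le g_m(y)=N_n .\qedhere$$
\end{proof}

\subsection{Three classical facts}
These are used only for Theorems \ref{counter} and \ref{sharp}.

\emph{Heilbronn's theorem} \cite{He}. For every $a<\frac12$ there is $C$ such that, for all $x\in\R$ and $P\ge1$, some integer $1\le p\le P$ satisfies $\operatorname{dist}(p^2x,\Z)\le CP^{-a}$.

\emph{Bessel functions} \cite[Ch.~VIII]{Wat}. Write $e^{iz\sin\phi}=\sum_mJ_m(z)e^{im\phi}$. Stationary phase gives, uniformly for $|m|\le z/2$ as $z\to+\infty$,
$$J_m(z)=\sqrt{2/\pi}\,(z^2-m^2)^{-1/4}\Big(\cos\big(\sqrt{z^2-m^2}-m\arccos\tfrac mz-\tfrac\pi4\big)+o(1)\Big).$$
The derivative of the phase in $m$ is $-\arccos(m/z)\in[-\frac{2\pi}3,-\frac\pi3]$. Also $|J_m(-z)|=|J_m(z)|\le1$. Therefore, for large real $|z|$, $|m|\le|z|/4$ and $l\in\Z$,
\begin{equation}\label{bessel}
\max\{|J_m(z)|,|J_{m+1}(z)|\}\ge c|z|^{-1/2},\qquad|J_{m+l}(z)|\le C2^{|l|}|z|^{-1/2}.
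\end{equation}

\emph{Levels} \cite{Ha,Ro,MM}. The ratio of two eventually positive logarithmico-exponential functions has a limit in $[0,\infty]$. If such a function $\Phi$ tends to $+\infty$, there is an integer $\ell$, its level, such that $\ln_{m+\ell}\Phi(K)/\ln_mK\to1$ for every large $m$.

\section{An Infinite Dimensional KAM Theorem}

The parameter is now $\lambda=1/\xi$, in a measurable set $\Lambda\subset(\frac23,2)$. We write $\partial=\la\bo,\partial_\theta\ra$ and $\T^d_r=\{\theta:\max|\operatorname{Im}\theta_i|<r\}$. Let $X$ be the Hilbert space of sequences $(z_p)_{p\in\Z\setminus\{0\}}$ with $\|z\|^2=\sum p^2|z_p|^2<\infty$.

For a Banach space valued map $h$ depending on $\lambda$, let $|h|^*$ be its supremum plus its uniform Lipschitz constant in $\lambda$. We write $|h|_r^*$ when $h$ is holomorphic on $\T^d_r$ or on $\T_r^d\times\{\|z\|<1\}$. Let $\mathcal T_K$ be the truncation to Fourier modes $|k|\le K$. Since $|\hat h(k)|^*\le e^{-r|k|}|h|_r^*$, we have, for $0<\sigma\le1$ and $\sigma<r$,
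\begin{equation}\label{tail}
|\mathcal T_Kh|_r^*\le(2K+1)^d|h|_r^*,\qquad|(I-\mathcal T_K)h|^*_{r-\sigma}\le C\sigma^{-d}e^{-\sigma K/2}|h|^*_r .
\end{equation}

Call $z\in X$ \emph{real} if $z_{-p}=\overline{z_p}$. Let $\mathfrak g$ be the set of bounded operators on $X$ whose matrices satisfy
$$R_{-p,-q}=\overline{R_{pq}},\qquad\operatorname{sgn}(p)R_{pq}=-\operatorname{sgn}(q)\overline{R_{qp}} .$$
These are the operators that preserve real vectors and are skew for the form $\sum\operatorname{sgn}(p)z_p\overline{z'_p}$. So $\mathfrak g$ is a closed real Lie algebra. The diagonal of $R\in\mathfrak g$ is $\diag(ib_p)$, with $b_p$ real and $b_{-p}=-b_p$.

Put $\Delta_{pq}=\big|p|p|-q|q|\big|$. For integers $p\ne q$ we have $\Delta_{pq}\ge\max\{|p|,|q|\}$, and $\sum_{p\ne q}\Delta_{pq}^{-2}<\infty$. Fix real numbers $\mu_p$, $p\in\Z$, and $c_0>0$ with
\begin{equation}\label{gap}
\mu_{-p}=-\mu_p,\qquad c_0\Delta_{pq}\le|\mu_p-\mu_q|\le c_0^{-1}\Delta_{pq}.
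\end{equation}
We look for $z:\T^d\to X$ solving
\begin{equation}\label{system}
\mathcal F(z):=\D z-P(\theta,z;\lambda)=0,\qquad\D=\partial-i\Omega,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega=\diag(\Omega_p(\lambda))$ is real, $\Omega_{-p}=-\Omega_p$, and $|\Omega_p-\lambda\mu_p|^*\le c_0/8$. We set $\Omega_0=0$.
\item[(A2)] $P:\T^d_r\times\{\|z\|<1\}\to X$ is holomorphic. For real $\theta$ and real $z$, $P$ is real and $D_zP\in\mathfrak g$.
\end{itemize}
The domain $X'=\{z:\sum p^6|z_p|^2<\infty\}$ of $\Omega$ is the same for all such $\Omega$.

\begin{Theorem}\label{kam}
Let $\bo$ admit a sequence as in Lemma \ref{scales}, and fix $r>0$. Let $\Omega_p=\lambda\mu_p$, and let $P$ satisfy (A2) with $|P|^*_r\le\epsilon$. If $\epsilon$ is small enough, then for $\lambda$ outside a set of measure at most $C\epsilon^{1/\tau}$, each component of \eqref{system} is satisfied by a real $z\in C^\infty(\T^d,X)$ with $\|z\|_{C^l}\le C_l\epsilon^{1/2}$. The linearized flow along $z$ has norm at most $4$ at all times. If $\mathcal S(\bo)<\infty$, these conclusions hold with $z$ holomorphic on $\T^d_{r/2}$.
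\end{Theorem}

\subsection{Main ideas of the proof}
If the perturbation has size $M^{-\tau}$, the divisors that involve $\Omega$ are harmless up to order $M$, for most $\lambda$. The corresponding terms can be removed all at once by a contraction argument, as in \cite{HY,CCYZ}. A diagonal term $ib(\theta)$ remains, and its divisors are $\la k,\bo\ra$.

As in \cite{AFK,XYZ}, we remove the modes $|k|\le N$ of $b$ by a phase $e^{iB(\theta)}$. This phase is far from the identity, but it is bounded on a strip of width $1/\Psi(N)$. The new perturbation is exponentially small in $\sigma N$, where $\sigma$ is the loss of analyticity. So the next scale $N_+$ may be almost exponential in $N$, and it must be large compared with $\Psi(N)$. This is condition \eqref{chain}. The divisors at intermediate scales play no role.

\subsection{The infinite induction}
In the next statement, and in its proof, $C$ and $M_*$ depend only on $d$, $|\bo|$ and $c_0$.

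\begin{Proposition}\label{step}
Let $0<\sigma\le1$, $0<r_+\le r-\sigma$, $N\le M$ and $\sigma N\ge M_*$. Assume (A1), (A2), $|P|_r^*\le\epsilon=M^{-\tau}$, and one of the following:
\begin{itemize}
\item[(i)] $r_+\Psi(N)\le1$ and $\Psi(N)\le e^{\sigma N/32}$;
\item[(ii)] $\Psi(K)\le Me^{\sigma K}$ for $1\le K\le N$.
\end{itemize}
Put $s=e^{-\sigma N/4}$. Then there is $\Lambda_+\subset\Lambda$ with $\meas(\Lambda\setminus\Lambda_+)\le C/M$, and for $\lambda\in\Lambda_+$ there is a change of variables $z\mapsto w(\theta)+sW(\theta)z$ with the following properties.
\begin{enumerate}
\item $w$ and $W^{\pm1}$ are holomorphic, and $|w|_r^*\le\epsilon^{1/2}$. We have $\|W^{\pm1}\|\le3$ on $\T^d_{r_+}$ and $\|W^{\pm1}\|\le e^{1/M}$ on $\T^d$. For real $\theta$ the change preserves real vectors.
\item The new frequencies $\Omega^+_p$ are real and odd in $p$, and the new perturbation $P_+$ satisfies (A2) on $\T^d_{r_+}$. Moreover
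$$|\Omega_p^+-\Omega_p|^*\le1/M,\qquad|P_+|^*_{r_+}\le e^{-\sigma N/8}.$$
\item $w$ is smooth with values in $X'$, and $W^{\pm1}$ are smooth with values in the bounded operators on $X'$. On smooth $X'$-valued functions, and for $\|z\|<1$,
\begin{align}
\mathcal F(w+sWz)&=sW\mathcal F_+(z),\label{conj}\\
\big(\D-D_zP(\theta,w+sWz)\big)W&=W\big(\D_+-D_zP_+(\theta,z)\big).\label{conjlin}
\end{align}
\end{enumerate}
\end{Proposition}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{kam}}
Put $M_0=\epsilon^{-1/\tau}$ and $r_0=r$. We apply Proposition \ref{step} with parameters $(M_n,N_n,\sigma_n,r_n,r_{n+1})$, $n\ge0$, chosen in one of two ways. All the inequalities below hold once $\epsilon$ is small.

\emph{The smooth case.} Renumber the sequence \eqref{chain} so that $N_0\le M_0<N_1$. Set
$$\sigma_n=\tfrac12N_n^{-1/2}\quad(n\ge0),\qquad M_n=N_n,\quad r_n=N_n^{-1/2}\quad(n\ge1).$$
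Then $r_{n+1}\le1/\Psi(N_n)\le1/N_n\le r_n-\sigma_n$. Also $\Psi(N_n)\le\exp(N_n^{1/4})\le e^{\sigma_nN_n/32}$, so (i) holds. The new perturbation is at most
$$\exp(-N_n^{1/2}/16)\le\exp(-\tau N_n^{1/4})\le M_{n+1}^{-\tau}.$$

\emph{The analytic case.} Let $\mathcal S(\bo)<\infty$, so that $\beta=\sup_{K\ge1}K^{-1}\ln\Psi(K)$ is finite. Set $N_n=M_n$, $M_{n+1}=\exp(M_n^{1/3})$, $I_n=[\beta^{-1}\ln M_n,M_n]$, and
$$\sigma_n=M_n^{-1/2}+\sup_{K\in I_n}\frac{\ln\Psi(K)}K,\qquad r_{n+1}=r_n-\sigma_n .$$
To the left of $I_n$ we have $\Psi(K)\le M_n$, so (ii) holds. The new perturbation is at most $\exp(-M_n^{1/2}/8)\le M_{n+1}^{-\tau}$.

The left endpoint of $I_{n+3}$ exceeds $e^{M_n}$. Hence each interval $[T_i,T_{i+1}]$ meets at most three of the $I_n$. So $\sum\sigma_n$ is at most $2M_0^{-1/2}$ plus three times a tail of the series $\mathcal S(\bo)$, and this tail tends to $0$ with $\epsilon$. Thus $\sum\sigma_n\le\min\{1,r/2\}$.

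\emph{Convergence.} In both cases $\sum1/M_n\le2/M_0$. So (A1) persists, the iteration continues indefinitely, and the excluded measure is at most $C/M_0=C\epsilon^{1/\tau}$. For the remaining $\lambda$, define
\begin{equation}\label{series}
z=w_0+\sum_{n\ge1}(s_0W_0)\cdots(s_{n-1}W_{n-1})w_n .
\end{equation}
Since $3s_n\le\frac12$, the $n$-th term is at most $2^{-n}\epsilon^{1/2}$ on $\T^d_{r_n}$. In the analytic case the series therefore converges on $\T^d_{r/2}$.

In the smooth case, the $n$-th term, $n\ge1$, is also at most $3s_{n-1}\le3\exp(-\frac18(\ln N_n)^2)$ on $\T^d_{r_n}$. By Cauchy's estimate its $C^l$ norm is at most
$$C_lN_n^{l/2}\exp\big(-\tfrac18(\ln N_n)^2\big)\le C_l'N_n^{-\tau}.$$
Since $N_1>M_0$, this gives $z\in C^\infty$ and $\|z\|_{C^l}\le C_l\epsilon^{1/2}$.

The sum of the first $n$ terms of \eqref{series} is the image of $0$ under the first $n$ changes of variables. By \eqref{conj}, $\mathcal F$ takes on it the value $-(s_0W_0)\cdots(s_{n-1}W_{n-1})P_n(\theta,0)$, which tends to $0$. Passing to the limit in each component gives $\mathcal F(z)=0$.

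Finally, in the $n$-th coordinates the solution is $z^{(n)}=w_n+s_nW_nw_{n+1}+\cdots$, which has norm at most $\frac12$ on $\T^d$. By \eqref{conjlin}, the product $W_0\cdots W_{n-1}$ conjugates the linearized flow to the flow of $\dot h=i\Omega^{(n)}h+D_zP_n(\theta+\bo t,z^{(n)})h$. The latter has norm at most $\exp(2M_n^{-\tau}|t|)$. The product and its inverse have norm at most $2$ on $\T^d$. Letting $n\to\infty$ gives the bound $4$.\qed

\subsection{Proof of Theorem \ref{main}}
The Dirichlet eigenvalues of $A$ are simple and satisfy $\mu_p=p^2+O(1)$ \cite{PT}. Put $\mu_0=0$ and $\mu_{-p}=-\mu_p$. By (H1) all these numbers are distinct, and \eqref{gap} follows. Let $\phi_p$ be real orthonormal eigenfunctions. Since $H_0^1$ is the form domain of $A$, the map
$$z\mapsto\Big(\sum_{p\ge1}z_p\phi_p,\ \sum_{p\ge1}z_{-p}\phi_p\Big)$$
is an isomorphism of $X$ onto $H^1_0\times H^1_0$. We identify the two spaces.

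Let $\mathbf U=(U,\bar U)$, $\mathbf f=(F_{\bar u},F_u)$ and $\mathsf J=\diag(1,-1)$. The equation for a response solution is
$$\partial\mathbf U=i\lambda\mathsf J\big(A\mathbf U+\epsilon\mathbf f(\theta,x,\mathbf U)\big).$$
The term $\mathbf f(\theta,x,0)$ need not vanish at $x=0,\pi$, so we first remove it. Put $\mathbf U_0=-\epsilon A^{-1}\mathbf f(\theta,\cdot,0)$ and $\mathbf U=\mathbf U_0+\rho z$, with $\rho>0$ small and fixed. We obtain \eqref{system} with $\Omega_p=\lambda\mu_p$ and
$$P=\rho^{-1}\Big[i\lambda\epsilon\mathsf J\big(\mathbf f(\theta,\cdot,\mathbf U_0+\rho z)-\mathbf f(\theta,\cdot,0)\big)-\partial\mathbf U_0\Big].$$
This expression vanishes at both endpoints. Since $H^1(0,\pi)$ is a Banach algebra embedded in $C^0$, $P$ is holomorphic with values in $X$, and $|P|_r^*\le C|\epsilon|$ for some $r>0$. At real points $P$ is real, and $D_zP$ is $i\lambda\epsilon\mathsf J$ times multiplication by the Hermitian matrix
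$$\begin{pmatrix}F_{u\bar u}&F_{\bar u\bar u}\\F_{uu}&F_{u\bar u}\end{pmatrix}.$$
So (A2) holds.

By Lemma \ref{scales}, Theorem \ref{kam} applies. It gives all the assertions except smoothness in $x$. For that, use
$$U_{xx}=i\xi\partial U+vU+\epsilon f .$$
If $U\in C^\infty(\T^d,H^j)$ with $j\ge1$, this identity shows that $U\in C^\infty(\T^d,H^{j+2})$.\qed

\subsection{Proof of Theorem \ref{sharp}}
Here we use Theorem \ref{counter}, which is proved in Section \ref{seccounter}.

(1) If $\ln\Phi(K)=o(K)$, the function $K/\ln\Phi(K)$ tends to infinity and has a level. It therefore eventually exceeds $\ln_mK$ for some $m$. For $\bo\in\mathcal W(\Phi)$ and large $i$, the $i$-th term of $\mathcal S(\bo)$ is at most $1/T_{i-m}$. So Theorem \ref{main} gives analytic solutions.

Otherwise $\Phi(K)\ge e^{cK}$ for some $c>0$ and large $K$. Define $\alpha\in(0,1)$ by the partial quotients $a_{n+1}=\lceil e^{cq_n/2}\rceil$. Then $\operatorname{dist}(q_n\alpha,\Z)\le e^{-cq_n/2}$. On the other hand, for large $n$ and $q_n\le q<q_{n+1}$,
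$$\operatorname{dist}(q\alpha,\Z)\ge\frac1{2q_{n+1}}\ge e^{-cq}.$$
Take $\bo=(1,\alpha,\bo_3,\dots,\bo_d)$ with Lebesgue typical last components. By the Borel--Cantelli lemma, $|\la k,\bo\ra|\ge|k|^{-d-1}$ for all but finitely many $k$ with $(k_3,\dots,k_d)\ne0$. Thus $\bo\in\mathcal W(\Phi)$, and Theorem \ref{counter}(a) applies to it.

(2) Let $\ell$ be the level of $\Phi$. If $\ell\le1$, then $\ln_{m+1}\Phi(K)\le2\ln_mK$ for some $m$ and large $K$. This says $\Phi\le\exp g_m$, and Theorem \ref{main} applies. If $\ell\ge2$, then $\ln_{m+2}\Phi(K)\ge\frac12\ln_mK$ for some $m\ge1$ and large $K$. This says $\Phi\ge\exp\exp g_m^{-1}$, and Theorem \ref{counter}(c) applies.\qed

\section{Proof of Proposition \ref{step}}

Note that $M\ge N\ge M_*$ and $\sigma\ge1/M$, and that $s$ is small. Put
$$\kappa=M^{-d-3},\qquad\Gamma=M^{3d+7},\qquad\text{so that }\ \epsilon=\Gamma^{-6}.$$

\subsection{Measure estimate}
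Write $D_{kpq}=\la k,\bo\ra-\Omega_p+\Omega_q$, and define
$$\Lambda_+=\{\lambda\in\Lambda:\ |D_{kpq}|\ge\kappa\Delta_{pq}\ \text{ for all }|k|\le M\text{ and all }p\ne q\text{ in }\Z\}.$$
By \eqref{gap} and (A1), $|\Omega_p-\Omega_q|\ge c_0\Delta_{pq}/3$, and
\begin{equation}\label{twist}
\tfrac12c_0\Delta_{pq}|\lambda-\lambda'|\le|D_{kpq}(\lambda)-D_{kpq}(\lambda')|\le C\Delta_{pq}|\lambda-\lambda'| .
\end{equation}
So each triple $(k,p,q)$ excludes a set of diameter at most $4\kappa/c_0$. It excludes nothing unless $\Delta_{pq}\le CM$, which forces $|p|,|q|\le CM$. Hence $\meas(\Lambda\setminus\Lambda_+)\le C\kappa M^{d+2}=C/M$. From now on $\lambda\in\Lambda_+$.

\subsection{Homological equations}
For a vector valued function $h$ and an operator valued function $Z$, define the trigonometric polynomials $\mathcal K_1h$ and $\mathcal K_2Z$ by
$$\widehat{\mathcal K_1h}_p(k)=\frac{\hat h_p(k)}{iD_{kp0}},\qquad\widehat{\mathcal K_2Z}_{pq}(k)=\frac{\hat Z_{pq}(k)}{iD_{kpq}}\qquad(|k|\le M,\ p\ne q),$$
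with all other coefficients zero. Let $\Pi$ be the projection $Z\mapsto\mathcal T_M(Z-\diag Z)$. Then
\begin{equation}\label{homo}
\D\mathcal K_1h=\mathcal T_Mh,\qquad[\D,\mathcal K_2Z]=\Pi Z .
\end{equation}

\begin{Lemma}\label{inverse}
As linear maps on bounded holomorphic functions on $\T^d_r$, the operators $\Pi,\mathcal K_1,\mathcal K_2$ satisfy $|\cdot|^*\le\Gamma$. The map $\mathcal K_1$ preserves functions that are real on $\T^d$. The maps $\Pi$ and $\mathcal K_2$ preserve functions that are $\mathfrak g$-valued on $\T^d$.
\end{Lemma}
\begin{proof}
By \eqref{twist}, $|1/D_{kpq}|^*\le C\kappa^{-2}\Delta_{pq}^{-1}$. In the normalized coordinate basis of $X$, the entries of an operator are bounded by its norm. Since $\sum\Delta_{pq}^{-2}<\infty$, the $k$-th coefficient of $\mathcal K_2Z$ has Hilbert--Schmidt norm at most $C\kappa^{-2}\|\hat Z(k)\|$. The same bound holds for its difference quotients in $\lambda$. Summing over $|k|\le M$ gives $|\mathcal K_2|^*\le CM^d\kappa^{-2}\le\Gamma$. The bound for $\mathcal K_1$ is obtained in the same way, and that for $\Pi$ follows from \eqref{tail}.

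For the symmetries, observe that $iD_{kpq}$ is replaced by its complex conjugate when $(k,p,q)$ is replaced by $(-k,-p,-q)$ or by $(-k,q,p)$.
\end{proof}

\begin{Lemma}\label{fix}
Let $\mathcal G(\cdot;\lambda)$ be a holomorphic map from the ball $\|y\|<\rho$ of a Banach space to that space, with $|\mathcal G|^*\le\rho/4$. Then $\mathcal G$ has a fixed point $y(\lambda)$ with $|y|^*\le2|\mathcal G|^*$. It lies in every closed real subspace preserved by $\mathcal G$.
\end{Lemma}
\begin{proof}
By Cauchy's estimate, $\mathcal G$ is a $\frac12$-contraction of the closed ball of radius $\rho/2$. Iterate it from $0$. The Lipschitz bound follows by subtracting the fixed point equations at two values of $\lambda$.
\end{proof}

\subsection{The construction of $w$, $W$ and $P_+$}

\emph{Step 1: the translation.} Apply Lemma \ref{fix}, with $\rho=1$, to the map $w\mapsto\mathcal K_1P(\cdot,w)$. It gives a real $w$ with
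$$\D w=\mathcal T_MP(\cdot,w),\qquad|w|_r^*\le2\Gamma\epsilon\le\epsilon^{1/2}.$$
Thus $w$ is a trigonometric polynomial with coefficients in $X'$. Write
$$P(\theta,w+y)=P(\theta,w)+R(\theta)y+Q(\theta,y),\qquad e=(I-\mathcal T_M)P(\cdot,w).$$
Then
\begin{equation}\label{trans}
\mathcal F(w+y)=(\D-R)y-e-Q(\theta,y).
\end{equation}
By Cauchy's estimate, $|P(\cdot,w)|_r^*+|R|_r^*\le C\epsilon$. For $\|y\|\le\frac14$, both $Q$ and its Lipschitz constant in $\lambda$ are at most $C\epsilon\|y\|^2$, and $\|D_yQ\|\le C\epsilon\|y\|$. By (A2), $R$ is $\mathfrak g$-valued on $\T^d$.

\emph{Step 2: the off-diagonal terms.} For $Z$ of supremum norm less than $\Gamma^{-3}$ on $\T^d_r$, put $Y=\mathcal K_2Z$ and
$$S(Z)=e^{-Y}Re^Y-\int_0^1\big(e^{-tY}Ze^{tY}-Z\big)\,dt .$$
On this ball $|Y|_r^*\le\Gamma^{-2}$, so $|\Pi S|^*\le C\Gamma(\epsilon+\Gamma^{-5})\le C\Gamma^{-4}$. Lemma \ref{fix}, with $\rho=\Gamma^{-3}$, gives a $\mathfrak g$-valued solution of $Z=\Pi S(Z)$. For this solution
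$$|Z|_r^*\le C\Gamma^{-4},\qquad|Y|_r^*\le C\Gamma^{-3},\qquad|S|^*_r\le C(\epsilon+\Gamma^{-7})\le C\epsilon .$$

By \eqref{homo}, $[\D,Y]=Z$. In particular $i[\Omega,Y]=\partial Y-Z$ is bounded on $X$, so $Y$ and $e^{\pm Y}$ are bounded on $X'$. Integrating the derivative of $e^{-tY}\D e^{tY}$ in $t$, we get
\begin{equation}\label{offdiag}
e^{-Y}(\D-R)e^Y=\D+Z-S=\D-ib-\tilde S,
\end{equation}
where
$$ib=\diag S,\qquad\tilde S=(I-\mathcal T_M)(S-\diag S).$$
Here $|b|_r^*\le C\epsilon$. The entries $b_p$ are real on $\T^d$, and $b_{-p}=-b_p$.

\emph{Step 3: the diagonal terms.} Put
$$B=\sum_{0<|k|\le N}\frac{\hat b(k)}{i\la k,\bo\ra}e^{i\la k,\theta\ra},\qquad\Omega^+=\Omega+\hat b(0),\qquad W=e^Ye^{iB}.$$
Then $|\Omega_p^+-\Omega_p|^*\le C\epsilon\le1/M$. The divisors in $B$ do not depend on $\lambda$, and $B$ is diagonal and real on $\T^d$. We claim that on $\T^d_{r_+}$
\begin{equation}\label{phase}
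|\operatorname{Im}B_p|\le1\quad\text{for all }p,\qquad|B|^*_{r_+}\le s^{-1/8}.
\end{equation}
In both cases,
$$|B|^*_{r_+}\le C\epsilon\sum_{0<|k|\le N}\Psi(|k|)e^{-\sigma|k|}.$$
Under (ii) this is at most $C\epsilon M^{d+1}\le1$, which proves the claim. Under (i) it is at most $\Psi(N)\le s^{-1/8}$, and
$$|\operatorname{Im}B_p(\theta)|\le|B_p(\theta)-B_p(\operatorname{Re}\theta)|\le C\epsilon\,\Psi(N)\,r_+\sum_{|k|\le N}|k|\le C\epsilon M^{d+1}\le1 .$$

It follows from \eqref{phase} that $\|W^{\pm1}\|\le3$ on $\T^d_{r_+}$, and that $|e^{\pm iB}|^*_{r_+}$ and $|W^{\pm1}|^*_{r_+}$ are at most $Cs^{-1/8}$. On $\T^d$ the factor $e^{iB}$ is an isometry, so $\|W^{\pm1}\|\le e^{1/M}$ there. Since $\partial B=\mathcal T_Nb-\hat b(0)$, identity \eqref{offdiag} gives
\begin{equation}\label{linear}
(\D-R)W=W(\D_+-R_+),\qquad R_+=i(I-\mathcal T_N)b+e^{-iB}\tilde Se^{iB}.
\end{equation}

\emph{Step 4: the new perturbation.} Define
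$$P_+(\theta,z)=R_+z+s^{-1}W^{-1}\big(e+Q(\theta,sWz)\big).$$
Identities \eqref{conj} and \eqref{conjlin} follow from \eqref{trans} and \eqref{linear}. On $\T^d$, $W$ is a product of exponentials of elements of $\mathfrak g$. So it preserves real vectors, and $W^{-1}\mathfrak gW=\mathfrak g$. Hence $P_+$ satisfies (A2).

By \eqref{tail}, the norms $|\cdot|^*_{r_+}$ of $e$, $\tilde S$ and $(I-\mathcal T_N)b$ are at most $C\epsilon\sigma^{-d}e^{-\sigma N/2}\le s^2$. By Step 1, $|Q(\theta,sWz)|^*_{r_+}\le Cs^{2-1/8}$. Therefore
$$|P_+|^*_{r_+}\le Cs^{2-1/4}+Cs^{-1-1/8}s^{2-1/8}\le Cs^{3/4}\le s^{1/2}=e^{-\sigma N/8}.$$
This proves Proposition \ref{step}.\qed

\section{Proof of Theorem \ref{counter}}\label{seccounter}

A slowly varying potential $\eta\cos\la k,\theta\ra$ spreads each normal frequency over an interval of length about $\eta$, in steps of size $\la k,\bo\ra$. Some normal mode then resonates with the forcing. In case (c) a second, slower potential fills the gaps left by the first. This use of two interlaced resonances is related to Yoccoz's choice of frequencies, which Fayad \cite{Fa} used to construct mixing flows.

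\subsection{The resonant data}
For $k\in\Z^d$ write $\delta=\la k,\bo\ra$ and $\eta=e^{-r|k|}$, where $r\in(0,1]$ is fixed. Define $\delta',\eta'$ from $k'$ in the same way. Under hypothesis (a) or (b), if $r$ is small, there are infinitely many $k$ with
$$\text{(a)}\quad0<\delta\le\eta^{12},\qquad\qquad\text{(b)}\quad0<\delta\le\exp(-\eta^{-10}),$$
respectively. In case (c) we take $r=1$ and use the following lemma, which is proved in the appendix.

\begin{Lemma}\label{freq}
Let $d\ge3$ and $m\ge1$. There is $\bo\in\R^d$ with $\Psi(K)\le\exp\exp g_m^{-1}(K)$ for large $K$, for which there are pairs $k=(k_1,q,0,\dots,0)$, $k'=(k_1',0,q',0,\dots,0)$, with $|k|$ arbitrarily large, such that
$$|k|\le|k'|,\qquad0<\delta\le(\eta')^2,\qquad0<\delta'\le\delta\exp(-\eta^{-10}).$$
\end{Lemma}

We treat the three cases together. In cases (a) and (b), all terms involving primed quantities are omitted. Put $\delta_*=\delta$ in cases (a), (b), and $\delta_*=\delta'$ in case (c). We shall select a sparse sequence of such data, indexed by $n$, and take
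$$b=\sum_{n\ge1}b_n,\qquad b_n=\eta\cos\la k,\theta\ra+\eta'\cos\la k',\theta\ra,$$
$$g(\theta,x)=G(\theta_1)\sum_{p\ge1}e^{-p}\sin px,\qquad G(\theta_1)=\sum_{j\in\Z}e^{-|j|}e^{ij\theta_1}.$$
The dependence of the data on $n$ is suppressed. Both $b$ and $g$ are real and analytic, so (H2) holds with $F=bu\bar u+g(u+\bar u)$. Both are even in $\theta$. Replacing $\bo$ by $-\bo$ if necessary, we may assume $\bo_1>0$.

Put $\lambda=1/\xi$ and $t=\lambda\epsilon$. A weak solution is a function $U=\sum u_p(\theta)\sin px$ in $L^2$ such that, in the sense of distributions,
\begin{equation}\label{mode}
(-i\partial-\lambda p^2-tb)u_p=te^{-p}G,\qquad p\ge1 .
\end{equation}

\subsection{The choice of the sequence}
Suppose that $b_1,\dots,b_{n-1}$ have been chosen. Let $B$ be the real trigonometric polynomial of mean zero with $\partial B=b_1+\dots+b_{n-1}$. Put
$$E=e^{-itB},\qquad h=EG,\qquad\gamma_n(t)=\sum_{a\in\Z}\hat E(ae_1)e^a,\qquad e_1=(1,0,\dots,0).$$
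The function $\gamma_n$ is entire, and $\gamma_n(0)=1$. So there is $c_n>0$ with
$$\meas\{t\in[-n,n]:|\gamma_n(t)|<c_n\}\le2^{-n}.$$

For $\nu\in\Z^d$ write $\nu=(\nu_1,\nu^\perp)$. Since $\delta$ and $\delta'$ are small, there is $c=c(\bo)>0$ with $|k^\perp|\ge c|k|$ and $|k'^\perp|\ge c|k'|$. In case (c) the vectors $k^\perp$ and $k'^\perp$ have disjoint supports. Hence, for $\nu=lk+l'k'$,
$$|\nu^\perp|\ge c\big(|l||k|+|l'||k'|\big),\qquad|\nu_1|\le|l||k|+|l'||k'| .$$
Put $R=3+2/c$. Since $E$ is entire, $|\hat E(\nu)|\le C_ne^{-R|\nu|}$ for $|t|\le n$. Now
$$\hat h(je_1+\nu)=\sum_a\hat E(\nu+ae_1)e^{-|j-a|},$$
and $e^{-|j-a|}\le e^{a-j}$, with equality for $a\le j$. After enlarging $C_n$, we get for $j\ge0$
\begin{equation}\label{hcoef}
|\hat h(je_1)-e^{-j}\gamma_n(t)|\le C_ne^{-2j},\qquad|\hat h(je_1+lk+l'k')|\le C_ne^{-j-|l||k|-|l'||k'|}.
\end{equation}
The constants $c_n$ and $C_n$ do not depend on the data at stage $n$.

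We choose these data with $|k|\ge n+C_n+c_n^{-1}$. We also take the sequence so sparse that $b_{>n}=\sum_{i>n}b_i$ satisfies
\begin{equation}\label{sparse}
\|b_{>n}\|_\infty\le\min\{\delta_*,\exp(-3\eta^{-10})\}\qquad\text{for all }n.
\end{equation}
By the Borel--Cantelli lemma, almost every $t$ satisfies $|\gamma_n(t)|\ge c_n$ for all large $n$. For each $\epsilon\ne0$, this holds at $t=\epsilon/\xi$ for almost every $\xi$. Fix such $\epsilon$ and $\xi$, and suppose that a weak solution $U$ exists. Below, $n\to\infty$, and $C,c$ are independent of $n$.

\subsection{A resonant mode}
Apply Heilbronn's theorem with $a=5/12$, $P=\eta^{-3}$ and $x=\lambda\lceil\eta^{-1}\rceil^2/\bo_1$, and multiply the resulting integer by $\lceil\eta^{-1}\rceil$. We obtain $p\in[\eta^{-1},2\eta^{-4}]$ and $j\in\Z$ such that
\begin{equation}\label{res}
\zeta:=j\bo_1-\lambda p^2=O(\eta^{5/4}).
\end{equation}
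For large $n$ it follows that $j\ge|k|$ and $p+j\le\eta^{-9}$.

Write $h_{l,l'}=\hat h(je_1+lk+l'k')$. By \eqref{hcoef} and the choice of $|k|$,
\begin{equation}\label{dominant}
|h_{0,0}|\ge\exp(-2\eta^{-9}),\qquad\sum_{(l,l')\ne(0,0)}2^{|l|+|l'|}|h_{l,l'}|=o(|h_{0,0}|).
\end{equation}
Put $V=t^{-1}e^pEu_p$. By \eqref{mode},
\begin{equation}\label{Veq}
(-i\partial-\lambda p^2-tb_n)V=h+tb_{>n}V,\qquad\|V\|_{L^2}\le C\exp(\eta^{-9}).
\end{equation}

\subsection{Cases (b) and (c)}
Put $z=t\eta/\delta$ and $z'=t\eta'/\delta'$. Both tend to infinity in absolute value. By \eqref{res}, $\zeta/\delta=o(|z|)$. So \eqref{bessel} gives an integer $m$ with
$$|\zeta-m\delta|\le\delta,\qquad m=o(|z|),\qquad|J_m(z)|\ge c|z|^{-1/2}.$$
In case (c) we also have $\delta/\delta'=o(|z'|)$, because $\delta\le(\eta')^2$. So there is an integer $m'$ with
$$|\zeta-m\delta-m'\delta'|\le\delta',\qquad m'=o(|z'|),\qquad|J_{m'}(z')|\ge c|z'|^{-1/2}.$$
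The unimodular function
$$\psi=\exp i\big(j\theta_1-\la mk+m'k',\theta\ra+z\sin\la k,\theta\ra+z'\sin\la k',\theta\ra\big)$$
is an eigenfunction of the symmetric operator $-i\partial-\lambda p^2-tb_n$. Its eigenvalue is $\zeta-m\delta-m'\delta'$. Pairing \eqref{Veq} with $\psi$ in $L^2(\T^d)$, with normalized measure, and using \eqref{sparse}, we get
$$|(h,\psi)|\le C\delta_*\exp(\eta^{-9}).$$
On the other hand, by \eqref{bessel} and \eqref{dominant},
$$|(h,\psi)|=\Big|\sum_{l,l'}h_{l,l'}J_{m+l}(z)J_{m'+l'}(z')\Big|\ge c\,|z|^{-1/2}|z'|^{-1/2}\exp(-2\eta^{-9}).$$
Hence $\exp(-3\eta^{-9})$ is at most $C\delta^{1/2}$ in case (b), and at most $C(\delta'/\delta)^{1/2}$ in case (c). Both bounds are at most $C\exp(-\frac12\eta^{-10})$. This is a contradiction for large $n$.

\subsection{Case (a)}
Suppose that $U$ is analytic in $\theta$. Then $|\hat u_p(\nu)|\le Ce^{-\rho|\nu|}$ for some $\rho\in(0,1]$, uniformly in $p$. Put $y_l=\hat V(je_1+lk)$. Convolving with $\hat E$ gives, for large $n$,
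$$|y_l|\le CC_ne^{p+j}e^{-\rho|l||k|}\le\exp(2\eta^{-9}-3|l|).$$
Let $L=\lfloor\eta^{-10}\rfloor$. By \eqref{Veq} and \eqref{sparse},
\begin{equation}\label{rec}
(\zeta+l\delta)y_l-\tfrac12t\eta(y_{l-1}+y_{l+1})=h_l+O\big(\exp(\eta^{-9}-3L)\big).
\end{equation}
For $|l|\le L$ we have $|\zeta+l\delta|\le\frac12|t|\eta$, by \eqref{res} and $\delta\le\eta^{12}$. Let $\psi_l$ solve the homogeneous form of \eqref{rec}, with $\psi_0=1$ and $\psi_1=0$. Then $|\psi_{l\pm1}|\le|\psi_l|+|\psi_{l\mp1}|$ for $|l|\le L$, so $|\psi_l|\le2^{|l|}$ for $|l|\le L+1$.

Multiply \eqref{rec} by $\psi_l$ and sum over $|l|\le L$. On the left only the boundary terms, with $|l|=L$ or $L+1$, survive. Therefore
$$\Big|\sum_{|l|\le L}\psi_lh_l\Big|\le C2^L\exp(2\eta^{-9}-3L)\le C\exp(2\eta^{-9}-2L).$$
By \eqref{dominant}, the left side is at least $\frac12\exp(-2\eta^{-9})$. This is a contradiction for large $n$, and Theorem \ref{counter} is proved.\qed

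\appendix
\section{Appendix: Proof of Lemma \ref{freq}}

Put $\Phi=\exp\exp g_m^{-1}$. Consider positive integers $a_n<\bar a_n$ such that
\begin{equation}\label{blocks}
a_{n+1}\ge2\bar a_n,\qquad2\bar a_n+1\le\log_2\Phi\big(2^{a_n/(2d+2)}\big).
\end{equation}
Define a random number $\alpha\in(0,1)$ by its binary digits. Those in positions $a_n<i<\bar a_n$ are $0$, and those in positions $\bar a_n$ are $1$. The other digits, which we call free, are independent and uniform. Almost surely the fractional part of $2^{a_n}\alpha$ lies in $[2^{a_n-\bar a_n},2^{a_n-\bar a_n+1}]$.

We claim that, for large $K$, every interval of length $2/\Phi(K)$ has probability at most $2K^{-d-1}$. Put $x=\lfloor\log_2\Phi(K)\rfloor-1$. Such an interval meets at most two dyadic intervals of length $2^{-x}$. So it suffices to show that at least $(d+1)\log_2K$ of the first $x$ digits are free. Let $a_n\le x<a_{n+1}$. If $x\ge2\bar a_n$, at least $x/2$ of them are free, which is enough. If $x<2\bar a_n$, then \eqref{blocks} gives $K\le2^{a_n/(2d+2)}$. The number of free digits is then at least $a_n-\bar a_{n-1}\ge a_n/2\ge(d+1)\log_2K$. This proves the claim.

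We use two such systems of blocks. Given a large $q=2^{a_n}$, choose $q'=2^{a_n'}$ in $[g_{m+1}(q),2g_{m+1}(q))$, and put
$$\bar a_n=a_n+8q',\qquad\bar a_n'=a_n'+8q'+1+\lceil2e^{20q}\rceil .$$
Then choose any $a_{n+1}\ge2\bar a'_n$. Since $g_{m+1}(q)=\exp g_m(\ln q)\le e^q$, we have
$$\ln(2\bar a_n+1)\le2g_m(\ln q),\qquad\ln(2\bar a_n'+1)\le21q .$$
By \eqref{gm}, if $a_1$ is large,
$$g_m\big(2g_m(\ln q)\big)^{2d+2}\le g_{m+1}(\ln q)\le q,\qquad g_m(21q)^{2d+2}\le g_{m+1}(q)\le q' .$$
Since $\log_2\Phi\ge\exp g_m^{-1}$, both systems satisfy \eqref{blocks}.

Let $\alpha$ and $\alpha'$ be the corresponding random numbers, and let $\bo_4,\dots,\bo_d$ be uniform on $(0,1)$, all independent. Put $\bo=(1,\alpha,\alpha',\bo_4,\dots,\bo_d)$. These laws have no atoms, so $\bo$ is almost surely rationally independent. For large $\nu\in\Z^d$ with $\nu^\perp\ne0$, fix all the random components except one whose coefficient in $\la\nu,\bo\ra$ is nonzero. The claim then gives
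$$\mathbb P\big(|\la\nu,\bo\ra|\le1/\Phi(|\nu|)\big)\le2|\nu|^{-d-1}.$$
By the Borel--Cantelli lemma, almost surely $\Psi(K)\le\Phi(K)$ for all large $K$.

Finally, take $k=(-\lfloor q\alpha\rfloor,q,0,\dots,0)$ and $k'=(-\lfloor q'\alpha'\rfloor,0,q',0,\dots,0)$. Then $|k|\le2q\le|k'|\le2q'$, and
$$2^{-8q'}\le\delta\le2^{1-8q'}\le e^{-4q'}\le(\eta')^2,\qquad0<\delta'\le2^{-8q'}\exp(-e^{20q})\le\delta\exp(-\eta^{-10}).$$
This proves the lemma.\qed

\end{document}
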